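\documentclass[11pt,a4paper,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{df}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{Well-posedness of the stochastic heat equation with Lévy noise and a measurable coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

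\begin{document}
\maketitle

\begin{abstract}
We study the stochastic heat equation $\partial_t u=\Delta u+\sigma(u)\dot L$ on the $d$-dimensional torus, where $\dot L$ is a Lévy space--time white noise and $\sigma$ is an arbitrary bounded Borel function. No continuity, monotonicity or ellipticity is assumed. For symmetric $\alpha$-stable noise with $\alpha<1$, we prove that a weak solution exists for every non-constant initial condition. We then prove uniqueness in law, for almost every smooth initial condition, when $\alpha\le\frac27$ and $d$ is arbitrary, and for every $\alpha<1$ when $d\ge5(1-\alpha)^{-2}$. There are corresponding results for gamma, tempered stable and skewed stable noises. The proof compares two solutions by moving the jumps of the noise from the level sets of one to the level sets of the other. This is possible because of lower bounds on the gradient of the solution that do not depend on the coefficient.
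\end{abstract}

\section{Introduction}

Fix $T>0$ and $d\ge1$, and let $D=\R^d/\Z^d$. This article concerns the stochastic heat equation with periodic boundary conditions
\begin{equation}\label{SHE}
\left\{\begin{array}{ll}
\frac{\partial u}{\partial t}(t,x)=\Delta u(t,x)+\sigma(u(t,x))\dot L(t,x)\,, & (t,x)\in(0,T)\times D\,,\\[2pt]
u(0,x)=u_0(x)\,, & x\in D\,,
\end{array}\right.
\end{equation}
where $u_0$ is continuous and $\sigma\colon\R\to\R$ is \emph{only assumed to be bounded and Borel measurable}. The Lévy space--time white noise $\dot L$ has summable jumps and no drift:
\begin{equation}\label{noise}
L(\dd t,\dd x)=\int_\R z\,J(\dd t,\dd x,\dd z)\,.
\end{equation}
Here $J$ is a Poisson random measure with intensity $\dd t\,\dd x\,\nu(\dd z)$, where $\nu(\{0\})=0$ and $\int(|z|\wedge1)\,\nu(\dd z)<\infty$. Its atoms are denoted by $(T_i,X_i,Z_i)$.

A \emph{weak solution} to \eqref{SHE} consists of a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\PR)$ with the usual conditions, an $(\mathcal F_t)$-Poisson random measure $J$ as above, and a predictable random field $u$ such that for each $(t,x)$, almost surely,
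\begin{equation}\label{mild}
u(t,x)=V(t,x)+\int_0^t\int_D G(t-r,x-y)\sigma(u(r,y))\,L(\dd r,\dd y)\,.
\end{equation}
In this formula, $V$ solves the homogeneous heat equation with initial value $u_0$, and
\[
G(t,x)=\sum_{m\in\Z^d}(4\pi t)^{-\frac d2}e^{-\frac{|x+m|^2}{4t}}\quad\text{for }t>0\,,\qquad G(t,x)=0\quad\text{for }t\le0\,.
\]
We say that \emph{uniqueness in law} holds if $(u,J)$ has the same distribution for all weak solutions.

When $\sigma$ is Lipschitz, heat equations with Lévy white noise are well understood, see \cite{SLB,Balan,Chong,BCL,Jim2}. For $\alpha$-stable noise, they have function-valued solutions if $\alpha<1+\frac2d$. Chong, Dalang and Humeau \cite{CDH} determined the path properties of these solutions. Every jump creates a Dirac mass, so the paths are in general nowhere jointly continuous, but their sections are continuous if the Blumenthal--Getoor index of the noise is small enough.

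Beyond the Lipschitz case, uniqueness is difficult even for Gaussian white noise in $d=1$. Pathwise uniqueness holds if $\sigma$ is Hölder continuous of order at least $\frac34$ \cite{MP,LXY}, and fails for $\sigma(u)=|u|^\gamma$ with $\gamma<\frac34$ \cite{MMP}. Uniqueness in law has recently been obtained for non-degenerate Hölder continuous coefficients of any order \cite{Han} and for a class of degenerate concave coefficients \cite{Concave}.

For stable noise, the equation with positive jumps and $\sigma(u)=u^\gamma$ was introduced in \cite{Mueller,Mytnik}. Uniqueness in law was proved for $\gamma=\frac1\alpha$ in \cite{Mytnik} and for certain larger exponents in \cite{Maitra}, and pathwise uniqueness for monotone Hölder continuous coefficients is studied in \cite{YZ,JYZZ}. For general continuous coefficients, weak existence is known in $d=1$ for $1<\alpha<2$ \cite{WYZ,Jim1}. Singular noise coefficients have been treated in other settings by adding an irregular path to the equation \cite{CH,BH}. We are not aware of a uniqueness theorem for a stochastic heat equation with multiplicative white noise, and without such an added term, that allows an arbitrary bounded measurable $\sigma$.

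For the ordinary equation $\dd X_t=\sigma(X_{t-})\,\dd L_t$, measurable coefficients are the subject of the Engelbert--Schmidt theory, see \cite{ES} for Brownian motion and \cite{BDK} for stable processes. That theory rests on a time change, which is not available for \eqref{SHE}. It also shows that restrictions on the zeros of $\sigma$ are necessary. We prove that, for a range of noises, equation \eqref{SHE} needs no such restriction. In the case of a symmetric $\alpha$-stable noise with $\alpha<1$, our results are the following, for \emph{every} bounded Borel function $\sigma$:
\begin{enumerate}
\item a weak solution exists whenever $u_0$ is not constant (Theorem~\ref{existence});
\item uniqueness in law holds if
\begin{equation}\label{range}
\alpha\le\frac27\qquad\text{or}\qquad d\ge\frac5{(1-\alpha)^2}\,,
\end{equation}
and $u_0$ is smooth and satisfies an explicit non-degeneracy condition (Theorem~\ref{uniqueness} and Corollary~\ref{stable}).
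\end{enumerate}
The condition on $u_0$ does not involve $\sigma$. It holds for almost every member of a finite-dimensional affine family through any given smooth function. Some such condition is needed, since uniqueness can fail for constant $u_0$. As $d\to\infty$, the range \eqref{range} fills the whole interval $0<\alpha<1+\frac2d$ up to a part whose length tends to zero. We do not claim that \eqref{range} is optimal. For the remaining values of $\alpha<1$, we only obtain uniqueness for a residual set of coefficients (Corollary~\ref{generic}).

The regularizing effect comes from the space variable. If $u$ and $v$ are close, $\sigma(u(t,x))$ and $\sigma(v(t,x))$ may be unrelated. But where $\nabla u$ is not small, there is a point $x'$ near $x$ with $v(t,x')=u(t,x)$. If a jump that hits $u$ at $x$ is made to hit $v$ at $x'$, then both receive exactly the same mass, whatever $\sigma$ is. In Section~\ref{sec-unique}, we move the jumps in this way while preserving the law of the noise, and obtain a Gronwall inequality for the total cost of doing so. Coupling two jump equations by a predictable rearrangement of their Poisson measures is an idea of Tanaka \cite{Tanaka}; see \cite{FGM} for a version based on optimal transport. The new points are the use of level sets and the estimate of the resulting cost.

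This estimate requires control of the set where $\nabla u$ is small, which is the subject of Section~\ref{sec-grad}. We start from the classical fact that $|y|^{\alpha-1}$ is harmonic off the origin for the symmetric $\alpha$-stable process. It yields negative moments of $\nabla u$ for an arbitrary predictable coefficient, and these suffice for small $\alpha$. To approach $\alpha=1$, we observe that the heat kernel is a product over the coordinates, so that each jump changes an off-diagonal block of the Hessian of $u$ by a matrix of rank one. The determinant of this block is therefore affine in each jump and has negative moments too, and this gives a much stronger bound in high dimensions. The negative moments are also the main ingredient of the existence proof in Section~\ref{sec-exist}. The Appendix contains the measure-theoretic tools.

Throughout, $C$ stands for a finite positive constant, and $K$ for a finite positive quantity that may depend on the sample path. Both may vary from one occurrence to the next. We write $D_T=[0,T]\times D$, and $|x-x'|$ for the distance in $D$.

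\section{Non-degeneracy of the gradient of the solution}\label{sec-grad}

\subsection{Assumptions on the noise}

The following hypothesis is in force in the rest of the article.
\begin{itemize}
\item[\textbf{(H)}] There are $\alpha,\kappa\in(0,1)$ such that $\int_{|z|\le1}|z|^p\,\nu(\dd z)<\infty$ for all $p>\alpha$, and
\[
C_\nu:=\sup_{c\in\R}\int_\R\big(|1+cz|^{-\kappa}-1\big)\,\nu(\dd z)<\infty\,.
\]
\end{itemize}
The last integral is well defined, since the negative part of the integrand is at most $|cz|\wedge1$. Taking $c=0$ shows that $C_\nu\ge0$.

\begin{lem}\label{examples}
Hypothesis \textup{\textbf{(H)}} holds in the following cases.
\begin{enumerate}
\item $\nu(\dd z)=C\rho(z)|z|^{-1-\alpha}\,\dd z$, where $\alpha\in(0,1)$, $0\le\rho\le1$ and $\int(1-\rho(z))|z|^{-1-\alpha}\,\dd z<\infty$. One can take $\kappa=1-\alpha$. This covers symmetric stable noise and its tempered and truncated versions.
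\item $\nu(\dd z)=(c_+\one_{z>0}+c_-\one_{z<0})|z|^{-1-\alpha}\,\dd z$, where $\alpha\in(0,\frac12)$ and $c_\pm\ge0$. One can take $\kappa=1-2\alpha$.
\item $\nu(\dd z)\le C|z|^{-1}\,\dd z$, as for gamma and variance-gamma noises. One can take any $\alpha,\kappa\in(0,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f(z)=|1+z|^{-\kappa}-1$. In the first case, the absolutely convergent integral $\int f(z)|z|^{-1-\alpha}\,\dd z$ changes sign under the substitution $z\mapsto-z/(1+z)$, so it vanishes. By scaling, and since $f\ge-1$, we get $\int f(cz)\,\nu(\dd z)\le C\int(1-\rho(z))|z|^{-1-\alpha}\,\dd z$.

In the second case, $f\le0$ on $(0,\infty)$. For the other half-line, we substitute $z\mapsto1/z$ on $(1,\infty)$ and find
\[
\int_0^\infty f(-z)\frac{\dd z}{z^{1+\alpha}}=\int_0^1\big((1+z)(1-z)^{2\alpha-1}-1\big)\frac{\dd z}{z^{1+\alpha}}-\frac1\alpha=\left[\frac{1-(1-z)^{2\alpha}}{\alpha z^\alpha}\right]_0^1-\frac1\alpha=0\,.
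\]
Hence $C_\nu=0$ by scaling. In the third case, $C_\nu\le C\int_{-2}^0f(z)|z|^{-1}\,\dd z<\infty$, because $f\le0$ outside $[-2,0]$.
\end{proof}

\subsection{Negative moments}\label{sec-neg}

Let $\W=L^1([0,T];W^{1,1}(D))$. We will use the standard bounds
\begin{equation}\label{kernel}
|\nabla^jG(t,x)|\le Ct^{-\frac{d+j}2}e^{-\frac{|x|^2}{Ct}}\,,\qquad j=0,1,2\,,\quad 0<t\le T\,.
\end{equation}
They imply that $G_{r,y}:=G(\cdot-r,\cdot-y)$ is a bounded continuous function of $(r,y)\in D_T$ with values in $\W$. They also give
\[
\|\nabla^jG(t,\cdot-y)-\nabla^jG(t,\cdot-y')\|_{L^1(D)}\le Ct^{-\frac j2}\big(1\wedge|y-y'|t^{-\frac12}\big)\,,\qquad j=0,1\,,
\]
and therefore
\begin{equation}\label{shift}
\|G_{r,y}-G_{r,y'}\|_{L^1(D_T)}\le C|y-y'|\,,\qquad\|G_{r,y}-G_{r,y'}\|_\W\le C_\beta|y-y'|^\beta\quad\text{for }0<\beta<1\,.
\end{equation}

In the remainder of Section~\ref{sec-grad}, $\varphi$ is an \emph{arbitrary} bounded predictable field, $Y_i=Z_i\varphi(T_i,X_i)$, and
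\begin{equation}\label{series}
u(t,x)=V(t,x)+\sum_iY_iG(t-T_i,x-X_i)\,,
\end{equation}
with the value $0$ where the series is not absolutely convergent. Since $\sum_i|Y_i|<\infty$, the series converges in $\W$. For fixed $(t,x)$, both the series and its term-by-term gradient converge absolutely almost surely, because $G$ and $\nabla G$ are integrable. We use this version of $\nabla u$. For $h>0$, we also introduce the field
\[
u^h(t,x)=V(t,x)+\sum_{T_i\le t-h}Y_iG(t-T_i,x-X_i)\,,
\]
which is smooth in $x$ for $t>0$.

A weak solution agrees with \eqref{series}, for $\varphi=\sigma(u)$, outside a predictable $\PR\otimes\Leb$-null set. Such a set contains no atom of $J$ almost surely, so we may and do assume that weak solutions are given by \eqref{series}. By the law of $(u,J)$, we mean its law on the product of $\W$ and the space of point measures on $D_T\times(\R\setminus\{0\})$ with the vague topology. It determines the finite-dimensional distributions of $u$, because the $Y_i$ can be read off from $(\partial_t-\Delta)u=\sum_iY_i\delta_{(T_i,X_i)}$.

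For $d\ge2$, we put
\begin{equation}\label{Hdef}
n=\lfloor d/2\rfloor\,,\qquad\mathcal Hf=\det\big(\partial_j\partial_{n+l}f\big)_{1\le j,l\le n}\,.
\end{equation}

\begin{prop}\label{negmom}
Let $Q=\partial_k$ for some $k$, or $Q=\mathcal H$. For all $(t,x)\in(0,T]\times D$ and $h>0$,
\[
\E\big[|Qu^h(t,x)|^{-\kappa}\big]\le e^{C_\nu T}|QV(t,x)|^{-\kappa}\,.
\]
If $Q=\partial_k$, the same bound holds with $u$ in place of $u^h$.
\end{prop}

\begin{proof}
We may assume that $h<t$ and $QV(t,x)\ne0$. In both cases, $Qf=\det(\mathcal Af)$ for a square matrix $\mathcal Af$ of derivatives of $f$, and $\mathcal AG$ has rank at most one at every point. This is trivial for $Q=\partial_k$. For $Q=\mathcal H$, it holds because $G(t,x)$ is a function of $(t,x_1,\dots,x_n)$ times a function of $(t,x_{n+1},\dots,x_d)$.

Consider the matrix-valued process
\[
A_r=\mathcal AV(t,x)+\sum_{T_i\le r}Y_i\,\mathcal AG(t-T_i,x-X_i)\,,\qquad0\le r\le t-h\,.
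\]
It is càdlàg, has finite variation and moves only by jumps. Let $\Phi(A)=|\det A|^{-\kappa}\in(0,\infty]$, and for large $N$, let
\[
\tau=(t-h)\wedge\inf\{r\colon\Phi(A_r)\ge N\text{ or }|A_r|\ge N\}\,.
\]
Before $\tau$, the process stays in a compact set of invertible matrices. If $A$ is invertible and $B$ has rank at most one, then $\det(A+zB)=(1+z\tr(A^{-1}B))\det A$. Hence
\[
\Phi(A_{r\wedge\tau})=\Phi(A_0)+\sum_{T_i\le r\wedge\tau}\Phi(A_{T_i-})\big(|1+c(T_i,X_i)Z_i|^{-\kappa}-1\big)\,,
\]
where $c(r,y)=\varphi(r,y)\tr\big(A_{r-}^{-1}\mathcal AG(t-r,x-y)\big)$ is predictable and bounded on $\{r\le\tau\}$. The negative parts of the summands are bounded by $C_N(|Z_i|\wedge1)$, so the compensation formula applies. By \textbf{(H)},
\[
\E[\Phi(A_{r\wedge\tau})]\le\Phi(A_0)+C_\nu\int_0^r\E[\Phi(A_{r'})\one_{r'<\tau}]\,\dd r'<\infty\,.
\]
Gronwall's lemma gives $\E[\Phi(A_\tau)]\le e^{C_\nu T}\Phi(A_0)$. In particular, $\PR(\Phi(A_\tau)\ge N)\to0$, and thus $\PR(\tau<t-h)\to0$, as $N\to\infty$. The first assertion follows from Fatou's lemma, and so does the second on letting $h\to0$.
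\end{proof}

\subsection{The set where the gradient is small}

By a \emph{$k$-line}, we mean a set of the form $\{(t,x+ye_k)\colon0\le y<1\}\subset D_T$, where $e_k$ is the $k$th coordinate vector. The next definition collects the path properties that the uniqueness proof uses.

\begin{df}\label{regular}
Let $q,s>0$. A function $f\in\W$ is \emph{$(q,s)$-regular} if there are Borel versions of $f$ and $\nabla f$, and a number $K<\infty$, such that the following holds for every $\eta\in\{2^{-j}\colon j\ge0\}$.
\begin{itemize}
\item[\textup{(R1)}] $\Leb\{(t,x)\in D_T\colon|\nabla f(t,x)|\le\eta\}\le K\eta^q$.
\item[\textup{(R2)}] There is a Borel function $P$ on $D_T$ such that each $P(t,\cdot)$ is a trigonometric polynomial of degree at most $M=\lceil\eta^{-s}\rceil$ in each variable, and for each $k$ there is a Borel union $B_k$ of $k$-lines with $\Leb(B_k)\le K\eta^q$, with the following property. On every $k$-line $\ell$ outside $B_k$, the functions $f$ and $\nabla f$ are absolutely continuous, $\partial_kf$ is the derivative of $f$, and
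\begin{equation}\label{close}
\int_\ell\big(|\nabla(f-P)|+|\partial_k\nabla(f-P)|\big)\le\frac\eta2\,.
\end{equation}
\end{itemize}
\end{df}

After increasing $K$, (R1) holds for all $\eta>0$. Since $\ell$ has length one, \eqref{close} implies that $|\nabla f-\nabla P|\le\eta/2$ everywhere on $\ell$.

\begin{theo}\label{gradient}
Let $u_0\in C^\infty(D)$, and let $q,s>0$ satisfy
\begin{equation}\label{qs}
s(d+1)(1-\alpha)>q+\alpha\,.
\end{equation}
The field \eqref{series} is almost surely $(q,s)$-regular in each of the following cases:
\begin{enumerate}
\item $q=\kappa$, and $|\partial_kV|^{-\kappa}\in L^1(D_T)$ for some $k$;
\item $d\ge2$, $q(1+\kappa)<n\kappa(1-s)$, and $|\mathcal HV|^{-\kappa}\in L^1(D_T)$.
\end{enumerate}
\end{theo}

\begin{proof}
Choose $s_0\in(0,s)$ and $p\in(\alpha,1)$ such that $s_0(d+1)(1-p)>q+p$. Given $\eta$, let $h=\eta^{2s_0}$, and let $P(t,\cdot)$ be the Fourier series of $u^h(t,\cdot)$ restricted to the frequencies $m\in\Z^d$ with $|m|_\infty\le M$. The $m$th Fourier coefficient of $u^h(t,\cdot)$ is bounded by $|\hat u_0(m)|+e^{-4\pi^2|m|^2h}\sum_i|Y_i|$. Since $u_0$ is smooth and $M^2h\ge\eta^{-2(s-s_0)}$, we have
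\begin{equation}\label{fourier}
\sup_{t\le T}\|u^h(t,\cdot)-P(t,\cdot)\|_{C^2(D)}\le K_N\eta^N\qquad\text{for every }N\in\N\,.
\end{equation}
It suffices to verify (R1) and (R2) for $\eta$ below a random threshold. For the finitely many other values, we can take $B_k=D_T$ and increase $K$.

\medskip\noindent\underline{Property (R2):}
Let $\Gamma_k(t,x)=\int_0^1(|G|+|\nabla G|+|\nabla^2G|)(t,x+ye_k)\,\dd y$. By \eqref{kernel},
\[
\int_0^{h\wedge T}\int_D\Gamma_k(t,x)^p\,\dd x\,\dd t\le C\int_0^ht^{\frac{d-1}2-\frac{(d+1)p}2}\,\dd t=C\eta^{s_0(d+1)(1-p)}\,.
\]
The contribution of the recent jumps is controlled by
\[
F_{k,\eta}(t,x)=\sum_{t-h<T_i<t}(|Z_i|\wedge1)\,\Gamma_k(t-T_i,x-X_i)\,,
\]
which is constant on $k$-lines. As $y\mapsto y^p$ is subadditive and $\int(|z|\wedge1)^p\,\nu(\dd z)<\infty$, we obtain $\E\int_{D_T}F_{k,\eta}^p\le C\eta^{s_0(d+1)(1-p)}$. Consequently, $\sum_\eta\eta^{-q-p}\int_{D_T}F_{k,\eta}^p$ is finite almost surely.

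Choose a random $K_0<\infty$ with $|Y_i|\le K_0(|Z_i|\wedge1)$ for all $i$, and set $B_k=\{K_0F_{k,\eta}>\eta/4\}$. Then $\Leb(B_k)\le K\eta^q$ by Markov's inequality. On a $k$-line $\ell$ outside $B_k$, the series for $u-u^h$ and for $\nabla(u-u^h)$ converge absolutely in $W^{1,1}(\ell)$, and the norm of the second is at most $\eta/4$. Together with \eqref{fourier}, this gives (R2).

\medskip\noindent\underline{Property (R1) in the first case:}
By Proposition~\ref{negmom}, $\int_{D_T}|\partial_ku|^{-\kappa}$ has finite expectation. Markov's inequality, applied to each path, gives (R1).

\medskip\noindent\underline{Property (R1) in the second case:}
Choose $a$ with $q/\kappa<a<n(1-s)-q$, and let $B=\{|\mathcal Hu^h|\le2\eta^a\}$. By Proposition~\ref{negmom}, $\E[\Leb(B)]\le C\eta^{a\kappa}$. Summing over $\eta$ as before, we get $\Leb(B)\le K\eta^q$. The second derivatives of $u^h$ are bounded by $Kh^{-(d+2)/2}$, so \eqref{fourier} shows that $|\mathcal Hu^h-\mathcal HP|\le\eta^a$ for small $\eta$. For such $\eta$,
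\[
\{|\nabla u|\le\eta\}\subset B\cup B_1\cup B'\,,\qquad\text{where }B'=\{|\nabla P|\le2\eta\,,\ |\mathcal HP|>\eta^a\}\,.
\]

To estimate $\Leb(B')$, fix $t$ and all coordinates other than $\xi=(x_{n+1},\dots,x_{2n})$. The map $\Psi\colon\xi\mapsto(\partial_1P,\dots,\partial_nP)$ has Jacobian determinant $\mathcal HP$. In the $2n$ variables $\cos(2\pi\xi_l)$ and $\sin(2\pi\xi_l)$, the equation $\Psi(\xi)=y$ becomes a system of $n$ polynomial equations of degree at most $nM$ and $n$ quadratic equations. By Bézout's theorem, it has at most $(2nM)^n$ solutions with non-zero Jacobian. The area formula then shows that the $n$-dimensional measure of the corresponding section of $B'$ is at most
\[
\eta^{-a}\int_{|y|\le2\eta}(2nM)^n\,\dd y\le C\eta^{n(1-s)-a}\le C\eta^q\,.
\]
Integrating over the remaining variables completes the proof.
\end{proof}

\section{Existence of a weak solution}\label{sec-exist}

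For bounded Lipschitz $\sigma$, equation \eqref{SHE} has a pathwise unique solution, which is a function of $J$. Indeed, if the jumps are bounded, the right-hand side of \eqref{mild} is a contraction for the norm $\E\int_{D_T}e^{-\lambda t}|u|$ when $\lambda$ is large. The general case follows by stopping at the first large jump, as in \cite[Proposition~2.1]{CDH}. The next result allows us to pass to measurable coefficients.

\begin{prop}\label{stability}
Suppose that $u_0$ is not constant. Let $\sigma_m$ and $\sigma$ be Borel functions bounded by a constant $b$, with $\sigma_m\to\sigma$ in $L^1_{loc}(\R)$, and let $(u_m,J_m)$ be a weak solution with coefficient $\sigma_m$. Then a subsequence of $(u_m,J_m)$ converges in law to a weak solution with coefficient $\sigma$.
\end{prop}

\begin{proof}
Attach to each atom $(T_i,X_i,Z_i)$ of $J_m$ the mark $\sigma_m(u_m(T_i,X_i))$. This defines a point measure $\Lambda_m$ on $E=D_T\times(\R\setminus\{0\})\times[-b,b]$, and $u_m=U(\Lambda_m)$, where
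\[
U(\Lambda)=V+\int_Ez\zeta\,G_{r,y}\,\Lambda(\dd r,\dd y,\dd z,\dd\zeta)\,.
\]
The law of $J_m$ does not depend on $m$, so $(\Lambda_m)$ is tight for the vague topology. Passing to a subsequence and to a Skorokhod representation, we may assume that $\Lambda_m\to\Lambda$ almost surely. Then $J_m\to J$, where $J$ is obtained from $\Lambda$ by forgetting the marks. Let $u=U(\Lambda)$.

If a cutoff $\chi(z)$ with $\chi\in C_c(\R\setminus\{0\})$ and $0\le\chi\le1$ is inserted in the definition of $U$, we obtain a continuous map into $\W$. The resulting error is at most $Cb\int|z|(1-\chi(z))\,\dd J_m$, which tends to zero in probability as $\chi\uparrow1$, uniformly in $m$. Hence $u_m\to u$ in $\W$ in probability. Along a further subsequence, this convergence holds almost surely, and $\nabla u_m\to\nabla u$ almost everywhere on $\Omega\times D_T$.

The function $V$ is real-analytic for $t>0$ and not constant in $x$. So there is $k$ such that $\partial_kV\ne0$ almost everywhere. By Proposition~\ref{negmom} and Fatou's lemma,
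\[
\E\int_{D_T}|\partial_kV|^\kappa|\partial_ku|^{-\kappa}\le Te^{C_\nu T}\,.
\]
Therefore $\partial_ku\ne0$ almost everywhere, almost surely.

We claim that $\sigma_m(u_m)\to\sigma(u)$ in $L^2(D_T)$ almost surely. Let $(\psi_m,\psi)$ be either $(\sigma_m,\sigma)$ or $(\sigma_m^2,\sigma^2)$, and let $\Psi_m$ and $\Psi$ be the primitives that vanish at $0$. These are uniformly Lipschitz and $\Psi_m\to\Psi$ pointwise, so $\Psi_m(u_m)\to\Psi(u)$ in $L^1(D_T)$. By the chain rule \eqref{chain},
\[
\psi_m(u_m)\,\partial_ku_m\to\psi(u)\,\partial_ku\qquad\text{in the sense of distributions}\,.
\]
Since $\partial_ku_m\to\partial_ku$ in $L^1(D_T)$, every weak-$*$ limit point $g$ of $\psi_m(u_m)$ in $L^\infty(D_T)$ satisfies $g\,\partial_ku=\psi(u)\,\partial_ku$, and hence $g=\psi(u)$. Thus $\sigma_m(u_m)\to\sigma(u)$ weakly in $L^2(D_T)$, and the norms converge as well. This proves the claim.

Finally, let $r\in(0,T)$, and let $f\in C_c(E)$ be supported in $\{t>r\}$. Let $F(\Lambda)$ be a bounded continuous function of finitely many integrals $\Lambda(g)$, with $g\in C_c(E)$ supported in $\{t<r\}$. Then
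\[
\E\left[F(\Lambda_m)\left(\Lambda_m(f)-\int f\big(t,x,z,\sigma_m(u_m(t,x))\big)\,\dd t\,\dd x\,\nu(\dd z)\right)\right]=0\,.
\]
The random variables involved are bounded in $L^2(\Omega)$, so the claim allows us to pass to the limit. As $\Lambda$ has no atoms at fixed times, a monotone class argument shows that its compensator in its augmented natural filtration is $\dd t\,\dd x\,\nu(\dd z)\,\delta_{\sigma(u(t,x))}(\dd\zeta)$. Here $u$, defined pointwise as in \eqref{series}, is predictable. It follows that $J$ is a Poisson random measure for this filtration (see the Appendix), and that $\Lambda$ does not charge the predictable set $\{\zeta\ne\sigma(u(t,x))\}$. The identity $u=U(\Lambda)$ is therefore \eqref{mild}.
\end{proof}

\begin{theo}\label{existence}
Assume \textup{\textbf{(H)}}. For every bounded Borel function $\sigma$ and every non-constant continuous $u_0$, equation \eqref{SHE} has a weak solution.
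\end{theo}

\begin{proof}
Apply Proposition~\ref{stability} to a sequence of mollifications of $\sigma$.
\end{proof}

If $u_0$ is not constant, every weak solution satisfies $\nabla u\ne0$ almost everywhere, by Proposition~\ref{negmom}. By \eqref{chain}, the preimage under $u$ of a null set is then a null set. So the set of solutions does not change if $\sigma$ is modified on a null set.

\begin{cor}\label{generic}
Assume \textup{\textbf{(H)}}, and fix $b>0$ and a non-constant $u_0$. In the space $\{\sigma\in L^\infty(\R)\colon|\sigma|\le b\}$, with the completely metrizable topology of $L^1_{loc}(\R)$, the coefficients for which uniqueness in law holds form a dense $G_\delta$ set.
\end{cor}

\begin{proof}
By Proposition~\ref{stability}, the Prokhorov diameter of the set of laws of solutions is an upper semicontinuous function of $\sigma$. It vanishes on the dense set of Lipschitz functions.
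\end{proof}

\section{Uniqueness in law}\label{sec-unique}

We now consider an individual coefficient. Recall the notation \eqref{Hdef}. We will assume one of the following two conditions, where $\alpha$ and $\kappa$ are the exponents in \textbf{(H)}.
\begin{itemize}
\item[\textbf{(U1)}] $|\partial_kV|^{-\kappa}\in L^1(D_T)$ for some $k$, and
\[
\kappa(1-\alpha)>\alpha\left(1+\frac{\kappa+\alpha}{(d+1)(1-\alpha)}\right)\,.
\]
\item[\textbf{(U2)}] $|\mathcal HV|^{-\kappa}\in L^1(D_T)$, and
\[
d+1\ge\frac4{(1-\alpha)^2}\,,\qquad n>\frac{(1+3\alpha)(1+\kappa)}{2\kappa(1-\alpha)}\,.
\]
\end{itemize}
For any noise satisfying \textbf{(H)}, the two inequalities in \textbf{(U2)} hold in all sufficiently high dimensions.

For $\delta\in(0,1)$, consider \eqref{SHE} with $\nu$ replaced by its restriction to $\{|z|>\delta\}$. There are then finitely many jumps, and \eqref{mild} defines the solution recursively, as a Borel function of the Poisson measure. We denote the joint law of the two by $\mathcal L_\delta$.

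\begin{theo}\label{uniqueness}
Assume \textup{\textbf{(H)}}, let $u_0\in C^\infty(D)$, and suppose that \textup{\textbf{(U1)}} or \textup{\textbf{(U2)}} holds. Then, for every bounded Borel function $\sigma$, equation \eqref{SHE} has a weak solution, and this solution is unique in law. Its law is the weak limit of $\mathcal L_\delta$ as $\delta\to0$.
\end{theo}

The proof has a deterministic part, given in Section~\ref{sec-match}, and a probabilistic part, given in Section~\ref{sec-move}.

\subsection{Matching the level sets of two functions}\label{sec-match}

Let $\Pi$ be the set of probability measures on $D\times D$ whose two marginals are the Lebesgue measure. For $\theta\in(0,1)$ and $f,g\in L^1(D)$, define
\begin{equation}\label{cost}
\mathcal C_\theta(f,g)=\inf_{\pi\in\Pi}\int_{D\times D}\Big(|x-x'|^\theta+\one_{f(x)\ne g(x')}\Big)\,\pi(\dd x,\dd x')\,.
\end{equation}
The second term charges the full price unless the two values agree exactly. This is why no regularity of $\sigma$ will be needed. We write $u_t=u(t,\cdot)$.

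\begin{lem}\label{oned}
Let $\Sigma$ be a bounded interval and $\lambda>0$. Suppose that $f$, $f'$ and $g$ are absolutely continuous on $\Sigma$, with $|f'|\ge\lambda/2$ and $\int_\Sigma|f''|\le2\lambda$. Then for every Borel set $F\subset\R$,
\[
\left|\int_\Sigma\big(\one_F(f)-\one_F(g)\big)\right|\le\frac{12}\lambda\sup_\Sigma|f-g|+\frac2\lambda\int_\Sigma|f'-g'|\,.
\]
\end{lem}

\begin{proof}
Let $\Psi$ be a primitive of $\one_F$. By \eqref{chain},
\[
\one_F(f)-\one_F(g)=\frac{(\Psi(f)-\Psi(g))'}{f'}+\one_F(g)\,\frac{g'-f'}{f'}\qquad\text{almost everywhere}\,.
\]
We integrate the first term by parts and use $|\Psi(f)-\Psi(g)|\le|f-g|$. The function $1/f'$ is bounded by $2/\lambda$ and has total variation at most $8/\lambda$, which gives the result.
\end{proof}

\begin{prop}\label{matching}
Let $u\in\W$ be $(q,s)$-regular, and let
\[
0<\theta<\theta'<\gamma:=\frac q{1+q+s}\,.
\]
There are $c>0$, depending only on these exponents, and $K<\infty$ such that for every $v\in\W$ and every interval $I\subset[0,T]$,
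\[
\int_I\mathcal C_\theta(u_t,v_t)\,\dd t\le K|I|^c\Big(\|u-v\|_{L^1(I\times D)}^\theta+\|u-v\|_{L^1(I;W^{1,1}(D))}^{\theta'}\Big)\,.
\]
\end{prop}

\begin{proof}
We take a Borel version of $v$ that is absolutely continuous on almost every $k$-line for each $k$, and we ignore the exceptional lines. Let $w=u-v$. Fix a dyadic $\eta$, and let $P$, $M$ and $B_1,\dots,B_d$ be as in (R2).

\medskip\noindent\underline{Decomposition into segments:}
Let $A_k$ be the set of points outside $B_k$ at which $|\partial_kP|\ge\eta$ and $k$ is the smallest index $j$ that maximizes $|\partial_jP|$. These sets are disjoint. Let $A_0$ be the complement of their union in $D_T$. At a point of $A_0$ that lies in none of the $B_k$, we have $|\nabla u|\le(\sqrt d+1)\eta$. So by (R1) and (R2),
\begin{equation}\label{bad}
\Leb(A_0)\le K\eta^q\,.
\end{equation}

Let $\ell$ be a $k$-line outside $B_k$, and let $\lambda\in\{\eta,2\eta,4\eta,\dots\}$. We cut $\ell$ at $x_k=0$ and at the zeros of those functions among
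\[
\partial_k^2P\,,\qquad(\partial_kP)^2-\lambda^2\,,\qquad(\partial_kP)^2-4\lambda^2\,,\qquad(\partial_kP)^2-(\partial_jP)^2\quad(j\ne k)
\]
that do not vanish identically on $\ell$. They are trigonometric polynomials of degree at most $2M$. Hence, up to finitely many points, $\ell\cap A_k\cap\{\lambda\le|\partial_kP|<2\lambda\}$ is the union of at most $CM$ of the resulting open intervals. We call these intervals \emph{segments of level $\lambda$}. On such a segment $\Sigma$, the function $\partial_kP$ is monotone and has constant sign. By \eqref{close},
\begin{equation}\label{segment}
|\partial_ku|\ge\frac\lambda2\quad\text{and}\quad|\nabla u|\le C\lambda\quad\text{on }\Sigma\,,\qquad\int_\Sigma|\partial_k^2u|\le2\lambda\,.
\end{equation}
In particular, $u$ is strictly monotone on $\Sigma$. The segments of all levels and directions are disjoint, and cover $D_T\setminus A_0$ up to a null set.

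\medskip\noindent\underline{A map that preserves values:}
Fix $t$ outside a null set. Let $D'$ be the set of points $x'\in D$ that lie in a segment $\Sigma$ at time $t$ and satisfy $v_t(x')\in u_t(\Sigma)$. For $x'\in D'$, let $S(x')$ be the unique point of $\Sigma$ such that
\[
u_t(S(x'))=v_t(x')\,.
\]
The graph of $S$ is a Borel set, so $D'$ and $S$ are Borel. By \eqref{segment},
\begin{equation}\label{displacement}
|S(x')-x'|\le\frac{2|w_t(x')|}\lambda\le C\,\frac{|w_t(x')|}{|\nabla u_t(x')|}\,.
\end{equation}
Let $\mu$ be the image under $S$ of the Lebesgue measure on $D'$, and let $B\subset D$ be a Borel set. On a segment $\Sigma\subset\ell$ of level $\lambda$, Lemma~\ref{oned} with $F=u_t(B\cap\Sigma)$ shows that the lengths of $B\cap\Sigma$ and $S^{-1}(B)\cap\Sigma$ differ by at most $14\lambda^{-1}\int_\ell(|w|+|\partial_kw|)$. We sum over the segments of each level and over the levels, and then integrate over the lines in each direction. This gives
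\begin{equation}\label{defect}
\Leb(B)-\mu(B)\le m_t:=\Leb\{x\colon(t,x)\in A_0\}+\frac{CM}\eta\,\|w_t\|_{W^{1,1}(D)}\,.
\end{equation}

\medskip\noindent\underline{The coupling:}
Since $B$ is arbitrary in \eqref{defect}, the measure $\mu\wedge\Leb$ has mass at least $1-m_t$. Let $\rho\in[0,1]$ be its density with respect to $\mu$, and let $\pi_0$ be the image of $\rho(S(x'))\one_{D'}(x')\,\dd x'$ under $x'\mapsto(S(x'),x')$. The measure $\pi_0$ has mass at least $1-m_t$, it is concentrated on $\{u_t(x)=v_t(x')\}$, and both of its marginals are dominated by the Lebesgue measure. Adding the normalized product of the missing parts of the two marginals, we obtain an element of $\Pi$. By \eqref{displacement},
\begin{equation}\label{fixedtime}
\mathcal C_\theta(u_t,v_t)\le C\int_D\frac{|w_t|^\theta}{|\nabla u_t|^\theta}+C(m_t\wedge1)\,.
\end{equation}

\medskip\noindent\underline{Integration in time:}
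We have $\theta/(1-\theta)<q$. By (R1), $|\nabla u|^{-q'}$ is integrable on $D_T$ for every $q'\in(\theta/(1-\theta),q)$. Two applications of Hölder's inequality yield, for some $c>0$,
\[
\int_{I\times D}\frac{|w|^\theta}{|\nabla u|^\theta}\le\|w\|_{L^1(I\times D)}^\theta\left(\int_{I\times D}|\nabla u|^{-\frac\theta{1-\theta}}\right)^{1-\theta}\le K|I|^c\,\|w\|_{L^1(I\times D)}^\theta\,.
\]
Next, let $\eps=\|w\|_{L^1(I;W^{1,1}(D))}$, which we may assume to be positive. By \eqref{bad} and \eqref{defect},
\[
\int_Im_t\,\dd t\le K\big(\eta^q+\eta^{-1-s}\eps\big)\,.
\]
If $\eps\le1$, we choose $\eta$ within a factor $2$ of $\eps^{1/(1+q+s)}$ and get $\int_I(m_t\wedge1)\,\dd t\le K\eps^\gamma$. If $\eps>1$, this bound is trivial. The same integral is also at most $|I|$, and therefore at most $K|I|^{1-\theta'/\gamma}\eps^{\theta'}$. Inserting the two estimates into \eqref{fixedtime} proves the proposition.
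\end{proof}

\subsection{Moving the jumps of the noise}\label{sec-move}

\begin{proof}[Proof of Theorem~\ref{uniqueness}]
Both \textbf{(U1)} and \textbf{(U2)} exclude a constant $u_0$, so existence follows from Theorem~\ref{existence}. Let $(u,J)$ be any weak solution. We shall construct pairs with law $\mathcal L_\delta$ that converge to $(u,J)$ in probability. This implies the remaining assertions.

\medskip\noindent\underline{Choice of exponents:}
Under \textbf{(U1)}, take $q=\kappa$ and $s$ slightly larger than $\frac{\kappa+\alpha}{(d+1)(1-\alpha)}$. Under \textbf{(U2)}, take
\[
s=\frac13\,,\qquad q=\frac{1+3\alpha}{3(1-\alpha)}\,.
\]
In the latter case, $q+\alpha<q+1=\frac4{3(1-\alpha)}\le s(d+1)(1-\alpha)$, and $q(1+\kappa)<n\kappa(1-s)$. So in both cases, $u$ is almost surely $(q,s)$-regular by Theorem~\ref{gradient}. In both cases we also have $q(1-\alpha)>\alpha(1+s)$, which means that $\alpha<\gamma$. Fix $\theta$ and $\theta'$ with
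\[
\alpha<\theta<\theta'<\gamma\,.
\]

\medskip\noindent\underline{Construction of the approximation:}
We extend the stochastic basis by attaching to each atom of $J$ an independent mark $\xi_i$, uniform on $[0,1]$ and revealed at time $T_i$. The marked measure is Poisson for the enlarged filtration. We regard $(u_t)$ as a predictable $L^1(D)$-valued process, with the value $0$ on the null set where $u(t,\cdot)$ is not integrable.

Fix $\delta\in(0,1)$, and let $\Xi$ be the map in Lemma~\ref{selection}. Going through the finitely many atoms with $|Z_i|>\delta$ in chronological order, we define
\begin{equation}\label{v}
X_i'=\Xi(u_{T_i},v_{T_i},X_i,\xi_i)\,,\qquad v(t,x)=V(t,x)+\sum_{|Z_i|>\delta}Z_i\,\sigma(v(T_i,X_i'))\,G(t-T_i,x-X_i')\,.
\end{equation}
This makes sense because $v_{T_i}$ only involves earlier atoms. The field $v$ is predictable. For all $f$ and $g$, the map $\Xi(f,g,\cdot,\cdot)$ sends the uniform distribution on $D\times[0,1]$ to the uniform distribution on $D$. Hence
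\[
J'=\sum_{|Z_i|>\delta}\delta_{(T_i,X_i',Z_i)}
\]
has the deterministic compensator $\dd t\,\dd x\,\one_{|z|>\delta}\,\nu(\dd z)$, and is a Poisson random measure. By \eqref{v}, the pair $(v,J')$ has law $\mathcal L_\delta$.

\medskip\noindent\underline{The accumulated cost:}
Let
\[
R_t=\sum_{T_i\le t}(|Z_i|\wedge1)^\theta a_i\,,\qquad
a_i=\begin{cases}|X_i-X_i'|^\theta+\one_{u(T_i,X_i)\ne v(T_i,X_i')}&\text{if }|Z_i|>\delta\,,\\1&\text{if }|Z_i|\le\delta\,.\end{cases}
\]
Since $\theta>\alpha$, we have $C_\theta:=\int(|z|\wedge1)^\theta\,\nu(\dd z)<\infty$, and thus $\E[R_T]<\infty$. Moreover, $\eps_\delta:=\int_{|z|\le\delta}|z|^\theta\,\nu(\dd z)\to0$ as $\delta\to0$. By Lemma~\ref{selection}, the compensator of $R$ has a density that is bounded by
\begin{equation}\label{comp}
\eps_\delta+C_\theta\,\mathcal C_\theta(u_t,v_t)\,.
\end{equation}

Conversely, $R$ controls $w=u-v$. If $|Z_i|>\delta$ and $u(T_i,X_i)=v(T_i,X_i')$, then the $i$th atom contributes
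\[
Z_i\,\sigma(u(T_i,X_i))\big(G_{T_i,X_i}-G_{T_i,X_i'}\big)
\]
to $w$, and we estimate this by \eqref{shift} with $\beta=\theta/\theta'$. For any other atom, $a_i\ge1$ and the contribution has norm at most $C|Z_i|$ in $\W$. We have $|Z_i|\le K(|Z_i|\wedge1)$ for all $i$, and the powers $\theta$ and $\theta'$ are subadditive. Therefore
\[
\|w\|_{L^1([0,t]\times D)}^\theta\le KR_t\,,\qquad\|w\|_{L^1([0,t];W^{1,1}(D))}^{\theta'}\le K\sum_{T_i\le t}(|Z_i|\wedge1)^{\theta'}a_i\le KR_t\,.
\]
By Proposition~\ref{matching}, there is an almost surely finite random variable $K_1$, \emph{which does not depend on $\delta$}, such that
\begin{equation}\label{feedback}
\int_r^t\mathcal C_\theta(u_{t'},v_{t'})\,\dd t'\le K_1(t-r)^cR_t\qquad\text{for all }0\le r\le t\le T\,.
\end{equation}

\medskip\noindent\underline{Conclusion:}
For $N\in\N$, define the stopping time
\[
\tau=T\wedge\inf\left\{t\colon\int_r^t\mathcal C_\theta(u_{t'},v_{t'})\,\dd t'>N(t-r)^cR_t\ \text{ for some rational }r\in[0,t)\right\}\,.
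\]
By \eqref{feedback}, $\tau=T$ on $\{K_1\le N\}$. Since the integral is continuous in its endpoints and $R$ is non-decreasing, \eqref{feedback} holds with $N$ in place of $K_1$ for all $r\le t\le\tau$. With \eqref{comp}, we deduce that for deterministic $r\le t$,
\[
\E[R_{t\wedge\tau}]\le\E[R_{r\wedge\tau}]+T\eps_\delta+C_\theta N(t-r)^c\,\E[R_{t\wedge\tau}]\,.
\]
If $C_\theta N(t-r)^c\le\frac12$, this gives $\E[R_{t\wedge\tau}]\le2\E[R_{r\wedge\tau}]+2T\eps_\delta$. We start from $R_0=0$ and iterate a number of times that does not depend on $\delta$. The result is $\E[R_\tau]\le C_N\eps_\delta$. Hence, for every $y>0$,
\[
\limsup_{\delta\to0}\PR(R_T>y)\le\PR(K_1>N)\,.
\]
Letting $N\to\infty$, we see that $R_T\to0$ in probability. It follows that $v\to u$ in $\W$ in probability. The displacements of the finitely many atoms above any fixed size also tend to zero, so $J'\to J$ vaguely in probability.
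\end{proof}

\subsection{Stable and gamma noises}

It remains to make the conditions of Theorem~\ref{uniqueness} explicit. For $\psi\in C^\infty(D)$, consider the two families of initial conditions
\begin{align}
u_0(x)&=\psi(x)+\lambda\cos(2\pi x_1)\,,&&\lambda\in\R\,,\label{fam1}\\
u_0(x)&=\psi(x)+\sum_{j=1}^n\lambda_j\cos\big(2\pi(x_j+x_{n+j})\big)\,,&&\lambda\in\R^n\,.\label{fam2}
\end{align}

\begin{cor}\label{stable}
Let $\psi\in C^\infty(D)$. In each of the following cases, there is a Lebesgue null set of parameters $\lambda$ outside which weak existence and uniqueness in law hold for \eqref{SHE}, simultaneously for all bounded Borel functions $\sigma$.
\begin{enumerate}
\item The dimension is arbitrary, $u_0$ is given by \eqref{fam1}, and the noise is symmetric $\alpha$-stable with $\alpha\le\frac27$, or $\alpha$-stable of any skewness with $\alpha<\frac14$, or a gamma or variance-gamma noise.
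\item The noise is symmetric $\alpha$-stable with $0<\alpha<1$, $d\ge5(1-\alpha)^{-2}$, and $u_0$ is given by \eqref{fam2}.
\end{enumerate}
In both statements, symmetric stable noise can be replaced by any noise as in the first part of Lemma~\ref{examples}.
\end{cor}

\begin{proof}
We first check the integrability conditions. For $\kappa<1$, $N<\infty$ and real $a$ and $b\ne0$,
\begin{equation}\label{affine}
\int_{-N}^N|a+b\lambda|^{-\kappa}\,\dd\lambda\le C_N|b|^{-\kappa}\,.
\end{equation}
For the family \eqref{fam1}, $\partial_1V$ is affine in $\lambda$ with slope $b=-2\pi e^{-4\pi^2t}\sin(2\pi x_1)$, and $|b|^{-\kappa}\in L^1(D_T)$. By Fubini's theorem, $|\partial_1V|^{-\kappa}\in L^1(D_T)$ for almost every $\lambda$.

For the family \eqref{fam2}, we have $\mathcal HV=\det(A+\operatorname{diag}(b_j\lambda_j))$, where $A$ does not depend on $\lambda$ and $b_j=-4\pi^2e^{-8\pi^2t}\cos(2\pi(x_j+x_{n+j}))$. This determinant is affine in $\lambda_n$, with slope $b_n$ times a determinant of the same form and of size $n-1$. Applying \eqref{affine} $n$ times gives
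\[
\int_{[-N,N]^n}|\mathcal HV|^{-\kappa}\,\dd\lambda\le C_N\prod_{j=1}^n|b_j|^{-\kappa}\,,
\]
and the right-hand side is again integrable on $D_T$.

We turn to the inequalities, with $\kappa$ given by Lemma~\ref{examples}. For $\kappa=1-\alpha$, the inequality in \textbf{(U1)} is
\[
(1-\alpha)^2>\alpha\left(1+\frac1{(d+1)(1-\alpha)}\right)\,.
\]
By monotonicity, it suffices to check it for $d=1$ and $\alpha=\frac27$, where it reads $\frac{25}{49}>\frac{17}{35}$. For $\kappa=1-2\alpha$, it follows from $(1-2\alpha)(1-\alpha)>\frac32\alpha$, which holds for $\alpha<\frac14$. For gamma and variance-gamma noises, we fix any $\kappa$ and take $\alpha$ small.

Finally, let $\kappa=1-\alpha$ and $d\ge5(1-\alpha)^{-2}$. The first inequality in \textbf{(U2)} is clear. Since $2\alpha^2-3\alpha+2>0$, we also have
\[
n\ge\frac{d-1}2\ge\frac{5-(1-\alpha)^2}{2(1-\alpha)^2}>\frac{(1+3\alpha)(2-\alpha)}{2(1-\alpha)^2}\,,
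\]
which is the second.
\end{proof}

\begin{rem}
A restriction on $u_0$ cannot be avoided. Let the noise be symmetric stable, $u_0=0$ and $\sigma=\one_{\R\setminus\{0\}}$. The solution with additive noise has a non-degenerate stable law at each point with $t>0$, so it also solves \eqref{SHE} with this $\sigma$. So does $u=0$.
\end{rem}

\begin{rem}
The analogue of Corollary~\ref{stable} for $\dd X_t=\sigma(X_{t-})\,\dd L_t$, with $L$ a symmetric $\alpha$-stable process and $\alpha<1$, is false. Let $F\subset\R$ be a compact null set of Hausdorff dimension greater than $1-\alpha$, and let $\sigma=\one_{\R\setminus F}$. For every $x$, the process $x+L$ hits $F$ with positive probability. Both this process and the one stopped on hitting $F$ are solutions, so uniqueness in law fails for every initial value.
\end{rem}

\appendix

\section{Appendix: Measure-theoretic tools}

We have used the following form of the chain rule, see \cite{SV}. If $\psi$ is a bounded Borel function with primitive $\Psi$, and $f$ is absolutely continuous, then $\Psi(f)$ is absolutely continuous and
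\begin{equation}\label{chain}
(\Psi(f))'=\psi(f)\,f'\qquad\text{almost everywhere}\,.
\end{equation}
Applying it on almost every line gives the same formula for the partial derivatives of functions in $W^{1,1}(D)$.

We have also used Watanabe's characterization of Poisson random measures \cite[Theorem~II.4.8]{JS}. An adapted point measure with at most one atom at each time is a Poisson random measure for the given filtration if its compensator is deterministic and does not charge fixed times.

The last tool is a measurable choice of optimal couplings in \eqref{cost}.

\begin{lem}\label{selection}
There is a Borel map $\Xi\colon L^1(D)\times L^1(D)\times D\times[0,1]\to D$ with the following property. If $(X,\xi)$ is uniform on $D\times[0,1]$, then for all $f$ and $g$, the law of $(X,\Xi(f,g,X,\xi))$ belongs to $\Pi$ and attains the infimum in \eqref{cost}.
\end{lem}

\begin{proof}
The set $\Pi$ is compact and metrizable for weak convergence. For $m\in\N$, let
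\[
c_m(f,g,\pi)=\int\Big(|x-x'|^\theta+1\wedge\big(m|f(x)-g(x')|\big)\Big)\,\pi(\dd x,\dd x')\,.
\]
As the marginals of $\pi$ are fixed, $c_m$ is Lipschitz in $(f,g)\in L^1(D)^2$, uniformly in $\pi$. It is continuous in $\pi$ when $f$ and $g$ are continuous. By density, it is jointly continuous. The integral in \eqref{cost} equals $\sup_mc_m$, so it is lower semicontinuous on $L^1(D)^2\times\Pi$.

A lower semicontinuous function on the product of a metrizable space and a compact metrizable space has a minimizer in the second variable that is a Borel function of the first \cite[Proposition~7.33]{BS}. Let $\pi_{f,g}$ be such a minimizer. We disintegrate it as $\pi_{f,g}(\dd x,\dd x')=\dd x\,k(f,g,x;\dd x')$ with a Borel probability kernel $k$. Any such kernel is the image of the uniform distribution on $[0,1]$ under a jointly Borel map $\xi\mapsto\Xi(f,g,x,\xi)$. For these two standard facts, see \cite[Chapter~1]{Kallenberg}.
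\end{proof}

\end{document}
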